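\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{propos}{Proposition}[section]
\newtheorem{teorem}{Theorem}[section]
\newtheorem{coro}{Corollary}[section]
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\newcommand{\cN}{{\cal N}}
\newcommand{\cE}{{\cal E}}

\title{Charged bodies of arbitrary shape:\\ The optimal limit on the total charge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fayos, Senovilla and Torres showed that a spherical body, static or not,
obeys $Q^2\leq 2MR$. We study the same problem without symmetry. For
asymptotically flat initial data that satisfy a charged dominant energy
condition, with the charged matter confined to a region of capacity $C$, we
determine the infimum of the mass for given $Q$ and $C$. It equals
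$|Q|\tanh(|Q|/2C)$ up to $|Q|/C\simeq 1.278$, and $|Q|-2\kappa C$, with
$2\kappa\simeq 0.557$, from there on. The charge density and the topology
are unrestricted, the slice need not be maximal, and black holes may be
present. In the first regime the bound is attained by conductors of every
shape, and we prove the corresponding rigidity theorem for time-symmetric
data. In the second it is approached only by non-spherical configurations.
We also obtain a limit on the charge in terms of the mass and of the area
and mean curvature of the surface of the body.
\end{abstract}

PACS Nos: 04.20.Cv, 04.20.Ex, 04.40.Nr

\section{Introduction}

In Classical Electrodynamics, a charge $Q$ confined to a region of capacity
$C$ produces a field whose energy is at least $Q^2/(2C)$. This is Thomson's
theorem. It holds for regions of any shape, and conductors attain it. In
General Relativity the field energy gravitates and the binding energy is
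negative, so it is not clear what remains of this statement. The known
results can be classified according to the symmetry that they assume and
the matter that they allow.

With regard to spherical bodies, Fayos, Senovilla and Torres \cite{FST}
matched a general interior to a Vaidya-Reissner-Nordstr\"om exterior. From
the dominant energy condition and a non-negative mass function at the
centre they deduced
\begin{equation}
Q^2\leq 2MR , \label{FST}
\end{equation}
where $R$ is the area radius of the surface. The same inequality appears in
the works of Reiris \cite{Reiris} and of Anglada, Dain and Ortiz \cite{ADO},
where it leads to $|Q|<2R$ for bodies outside black holes. A charged shell
without rest mass saturates (\ref{FST}) \cite{ADM,ADO}. Within spherical
symmetry, therefore, it can only be improved under further hypotheses, as
in Andr\'easson's bound for static bodies \cite{And}.

For non-spherical bodies, the closest result is due to Dain \cite{Dain}. He
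proved (\ref{FST}) for maximal data without black holes, with $R$ the area
radius of a surface that encloses the body and belongs to an inverse mean
curvature flow starting at a point. Jaracz and Khuri \cite{JK} treated
non-maximal axisymmetric data, under the assumption that the flow coupled
to a Jang equation has a solution. Both arguments rest on the monotonicity
of the Hawking mass, which is exact only for round surfaces. Related bounds
for quasi-local masses are given in \cite{AKY}, and inequalities between
size and charge alone in \cite{Khuri}.

A different line of work starts with the inequality $M\geq|Q|$ of Gibbons
and Hull \cite{GH,GHHP}; see \cite{Reall,Raulot,McC} for recent versions.
It needs no symmetry, but the charge density must not exceed the energy
density of the matter. Electrons and protons violate that condition by many
orders of magnitude. The charged Penrose inequality \cite{KWY} excludes
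charged matter outside the horizon. These theorems say nothing about bodies
with $M<|Q|$. Finally, capacity enters the inequalities of Bray \cite{Bray}
and of Bray and Miao \cite{BM}, which do not involve the charge.

Our aim is to find the exact relativistic form of Thomson's theorem. We
shall prove that
\begin{equation}
M\geq\left\{
\begin{array}{ll}
|Q|\tanh\dfrac{|Q|}{2C} & \mbox{if } |Q|\leq 2x_0C,\\[3mm]
|Q|-2\kappa\, C & \mbox{if } |Q|\geq 2x_0C,
\end{array}\right. \label{intro}
\end{equation}
where $x_0=0.6392\ldots$ is the positive root of $x(1+\tanh x)=1$ and
$\kappa=2x_0-1$, and that this is optimal for all values of $Q$ and $C$. To
our knowledge the inequality is new even for time-symmetric data. The proof
applies the Gibbons-Hull theorem to an auxiliary field, which vanishes in
the body and grows along each line of force of the true field. The energy
of the true field compensates for the fictitious charge so created. This
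gives a bound line by line, from which we obtain both (\ref{intro}) and,
for a Reissner-Nordstr\"om (RN) exterior with $M<|Q|$, the inequality
(\ref{FST}).

The paper is organized as follows. Section \ref{basics} fixes the
hypotheses and section \ref{lines} describes the lines of force. The limit
on the charge is proved in section \ref{limit}. In section \ref{models} we
construct the models which show that it is optimal, and in section
\ref{equality} we study the case of equality. Section \ref{other} deals
with spherical bodies, with a bound in terms of the surface of the body,
and with the role of the energy condition. We close with some conclusions.

\section{Basics on initial data for charged bodies}\label{basics}

We use Gaussian units with $G=c=1$. Let $(\cN,g,K)$ be a smooth initial
data set, where $\cN$ is a connected orientable three-manifold formed by a
compact set and one asymptotically flat end. In the end,
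$g_{ij}-\delta_{ij}=O(r^{-1})$ and $K_{ij}=O(r^{-2})$, and each derivative
gains a factor $r^{-1}$. The total energy and momentum densities are
\[
16\pi\mu=\Scal+(\tr K)^2-|K|^2,\qquad 8\pi J=\dv\,(K-(\tr K)g),
\]
where $\Scal$ is the scalar curvature of $g$, and we take $\mu$ to be
integrable. We denote by $M$ the Lorentzian length of the ADM
four-momentum. The boundary $\partial\cN$ may be empty. If it is not, it
represents black holes, and we require $H+\tr_{\partial\cN}K\leq0$, where
$H$ is the mean curvature for the normal pointing into $\cN$.

The {\em body} is a non-empty compact region $\Omega$ with smooth boundary
$\Sigma$, disjoint from $\partial\cN$. It may have several components. Its
{\em exterior} $\cE$, the closure of $\cN\setminus\Omega$, is assumed to be
connected. On $\cE$ there is a smooth electric field $E=O(r^{-2})$ with
\[
\dv E=0,\qquad
Q=Q[E]\equiv\lim_{r\to\infty}\frac1{4\pi}\oint_{S_r}E\cdot\nu\,dA\neq0 ,
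\]
where $S_r$ is a coordinate sphere and $\nu$ its outward unit normal. We
assume that $E$ is nowhere tangent to $S_r$ for all large $r$, as happens
when its leading term is the Coulomb field. Nothing is assumed about the
charges inside $\Omega$. In the proofs we take $Q>0$, replacing $E$ by $-E$
if necessary.

The energy conditions will be
\begin{equation}
\mu\geq|J|\ \ \mbox{on }\Omega,\qquad
\mu\geq|J|+\frac{|E|^2}{8\pi}\ \ \mbox{on }\cE . \label{ec}
\end{equation}
Data with all these properties will be called {\em admissible}. If the
non-electromagnetic part of the energy-momentum tensor obeys the dominant
energy condition (DEC), as in \cite{FST}, then (\ref{ec}) is available in
the following two situations.

a) {\it Arbitrary slices with $E\times B=0$ outside the body}, $B$ being
the magnetic field. Here (\ref{ec}) is immediate. This covers all
spherically symmetric data, including those with Vaidya radiation.

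b) {\it Maximal slices with an arbitrary magnetic field}, and with $H\leq0$
on $\partial\cN$. Since $\Scal=16\pi\mu+|K|^2$, the data $(g,0,E)$ satisfy
(\ref{ec}). Our results then hold with $M$ equal to the ADM energy.

The size of the body will be measured by its {\em capacity}
\begin{equation}
C=\inf_\zeta\frac1{4\pi}\int_\cE|\nabla\zeta|^2\,dv>0 , \label{cap}
\end{equation}
where $\zeta$ runs over the smooth (equivalently, Lipschitz) functions of
compact support on $\cE$ that equal 1 on $\Sigma$. No condition is imposed
on $\partial\cN$. The capacity depends only on $g$ and $\Omega$, and for a
Euclidean ball it is the radius.

We shall use the positive mass theorem with charge \cite{GH,GHHP} in the
following form.
\begin{teorem}\label{GHthm}
Let $(\cN,g,K)$ be as above and let $X=O(r^{-2})$ be a smooth vector field
on $\cN$ such that
\begin{equation}
|X|^2+2\,|\dv X|\leq 8\pi(\mu-|J|). \label{GHcond}
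\end{equation}
Then $M\geq|Q[X]|$.
\end{teorem}
This is Theorem 2.1 of \cite{CRT}, with $X$ as the electric field and no
magnetic field. The hypotheses stated there are that $\dv X$ and
$\mu-|X|^2/8\pi$ be integrable and that
\[
\mu-\frac{|X|^2}{8\pi}\geq
\left[|J|^2+\left(\frac{\dv X}{4\pi}\right)^2\right]^{1/2},
\]
and they follow from (\ref{GHcond}). Observe that $X$ need not be the
physical field.

\section{Electric fields without symmetry}\label{lines}

Fix $L$ so large that $E\cdot\nabla r>0$ for $r\geq L$, and put $S=S_L$.
The flux defines a positive measure $dq=E\cdot\nu\,dA/4\pi$ on $S$, of
total mass $Q$. For $p\in S$, let $t\mapsto F(p,t)$ be the integral curve
of $E$ with $F(p,0)=p$.

For $t\geq0$ these curves are complete and $r$ increases along them,
tending to infinity uniformly in $p$. They define a diffeomorphism of $S$
onto each $S_r$ with $r>L$, which preserves the flux. For $t<0$ they cannot
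cross $S$ again, so they stay in the compact part $\cE_L$ of $\cE$ enclosed
by $S$. Let $-T(p)$ be the first time at which the curve, followed
backwards, meets $\partial\cE=\Sigma\cup\partial\cN$, with $T(p)=\infty$ if
it never does.

Each curve crosses $S$ once, and transversally. Hence $F$ is an injective
local diffeomorphism on the open set $\{t>-T(p)\}$. Since $\dv E=0$,
\begin{equation}
F^*dv=4\pi\,dq\,dt . \label{vol}
\end{equation}
It follows that $4\pi\int_ST\,dq\leq{\rm vol}(\cE_L)$, so that $T$ is
finite almost everywhere.

Almost every curve meets $\partial\cE$ transversally. To see this, extend
$\cE$ and $E$ smoothly a little beyond $\partial\cE$. The extended map $F$
is still a local diffeomorphism, so $F^{-1}(\partial\cE)$ is a smooth
surface in $S\times\mathbb R$. The critical points of its projection onto
$S$ are the points where $E$ is tangent to $\partial\cE$, and by Sard's
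theorem their image has measure zero.

Let $G\subset S$ be the set of points with $T(p)<\infty$ whose curve is
transversal to $\partial\cE$ at $t=-T(p)$. We have shown that $G$ has full
measure. By the implicit function theorem and the continuous dependence of
the curves on $p$, the set $G$ is open and $T$ is smooth on it. It splits
into disjoint open sets $G_\Sigma$ and $G_{\rm BH}$, according to whether
the curve starts on $\Sigma$ or on $\partial\cN$. Moreover, $F$ maps
\[
{\cal D}=\{(p,t):\ p\in G,\ t\geq-T(p)\}
\]
diffeomorphically onto a relatively open subset of $\cE$, and the image of
the part of $\cal D$ over a compact subset of $G$ is closed in $\cE$.

For $p\in G_\Sigma$ we define the {\em voltage} along the line by
\[
V(p,t)=\int_{-T(p)}^t|E|^2(F(p,t'))\,dt',\qquad
V(p)=\lim_{t\to\infty}V(p,t)\in(0,\infty].
\]
This is the integral of $|E|$ with respect to arc length. In general $E$
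has no potential, and $V(p)$ varies from line to line. For
$p\in G_{\rm BH}$ we set $V(p)=\infty$.

The voltages are related to the capacity by the classical method of flux
tubes, which goes back to Maxwell and Rayleigh (compare \cite{PS}). If
$\zeta$ is a smooth function as in (\ref{cap}) and $p\in G_\Sigma$, then
$\zeta$ goes from 1 to 0 along the line. When $V(p)$ is finite this gives
\[
1\leq\left(\int_{-T(p)}^\infty|E|\,|\nabla\zeta|\,dt\right)^2
\leq V(p)\int_{-T(p)}^\infty|\nabla\zeta|^2\,dt .
\]
Dividing by $V(p)$, integrating in $p$ and using (\ref{vol}), we obtain
\begin{propos}
The voltages of the lines of force that reach infinity satisfy
\begin{equation}
\int_S\frac{dq}{V}\leq C . \label{tubes}
\end{equation}
\end{propos}

\section{The limit on the total charge}\label{limit}

We now construct the auxiliary field. Take a smooth function $\eta$ with
compact support in $G$ and $0\leq\eta\leq1$. Given $\epsilon>0$, take also
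a smooth function $\theta$ on $[0,\infty)$ that vanishes near 0 and
satisfies $0\leq\theta'\leq1$ and $\theta(s)\geq s-\epsilon$. Define $f$ on
$F({\cal D})$ by
\[
f(F(p,t))=\left\{
\begin{array}{ll}
\eta(p)\tanh\left[\tfrac12\theta(V(p,t))\right] & \mbox{if }p\in G_\Sigma,\\[1mm]
\eta(p) & \mbox{if }p\in G_{\rm BH},
\end{array}\right.
\]
and put $f=0$ on the rest of $\cE$. By the properties of $F$ found above,
$f$ is smooth on $\cE$ and vanishes near $\Sigma$. Thus $X=fE$, extended by
zero to $\Omega$, is a smooth vector field on $\cN$ with $X=O(r^{-2})$.

Since $E$ is divergence-free, $\dv X=\partial_tf$. On the lines from
$\Sigma$ we have $\partial_tV=|E|^2$, and therefore
\[
|X|^2+2\,|\dv X|=\left(\eta^2\tanh^2\frac\theta2
+\eta\,\theta'\sech^2\frac\theta2\right)|E|^2\leq|E|^2 .
\]
On the lines from $\partial\cN$ the left-hand side is $\eta^2|E|^2$, and
everywhere else it vanishes. Hence (\ref{ec}) implies (\ref{GHcond}), and
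Theorem \ref{GHthm} gives $M\geq Q[X]$. Transporting the flux from $S_r$
back to $S$ and letting $r\to\infty$, we find
\[
M\geq\int_{G_\Sigma}\eta\tanh\frac{\theta(V)}2\,dq
+\int_{G_{\rm BH}}\eta\,dq .
\]
We now let $\epsilon\to0$ and let $\eta$ increase to 1 on $G$. By dominated
convergence we have proved
\begin{teorem}\label{master}
All admissible data satisfy
\begin{equation}
M\geq\int_S\tanh\frac V2\;dq . \label{line}
\end{equation}
\end{teorem}

It remains to combine (\ref{line}) with (\ref{tubes}). The function
$x\tanh x$ is not convex, and this is the origin of the two regimes in
(\ref{intro}). Its derivative
\[
k(x)=\tanh x+x\sech^2x
\]
satisfies
\begin{eqnarray}
k-1&=&(1-\tanh x)\,[\,x(1+\tanh x)-1\,], \label{k1}\\
k'&=&2(1-x\tanh x)\sech^2x\;=\;2-2k\tanh x . \label{k2}
\end{eqnarray}
Let $x_0=0.6392\ldots$ be the positive root of $x(1+\tanh x)=1$, and put
\[
\tau_0=\tanh x_0=0.5643\ldots,\qquad
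\kappa=x_0(1-\tau_0)=x_0^2\sech^2x_0=0.2784\ldots
\]
By (\ref{k1}) and (\ref{k2}), $k$ increases strictly from 0 to 1 on
$[0,x_0]$, and $k>1$ beyond $x_0$. So, for fixed $\xi\in(0,x_0]$, the
difference $k(x)-k(\xi)$ has the sign of $x-\xi$ for all $x>0$. The graph
of $x\tanh x$ then lies above its tangent at $\xi$, that is,
\[
\tanh x\geq k(\xi)-\frac{\xi^2\sech^2\xi}{x},\qquad 0<x\leq\infty .
\]
Setting $x=V/2$ and using (\ref{line}) and (\ref{tubes}), we get
\begin{equation}
M\geq k(\xi)\,Q-2C\,\xi^2\sech^2\xi,\qquad 0<\xi\leq x_0 . \label{family}
\end{equation}
We choose $\xi=\min\{Q/2C,\,x_0\}$ and introduce the continuous, strictly
increasing function
\[
\Psi(x)=\left\{
\begin{array}{ll}
\tanh x & \mbox{if }0\leq x\leq x_0,\\
1-\kappa/x & \mbox{if }x\geq x_0 .
\end{array}\right.
\]
This gives our main result, which is (\ref{intro}).
\begin{teorem}\label{main}
The mass, total charge and capacity of any admissible data satisfy
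\begin{equation}
M\geq|Q|\,\Psi\!\left(\frac{|Q|}{2C}\right). \label{bound}
\end{equation}
\end{teorem}
Here $Q$ includes the charge of the black holes, whereas $C$ is the
capacity of the body alone. For $|Q|\ll C$ the right-hand side reduces to
Thomson's value $Q^2/(2C)$.

Like (\ref{FST}), the theorem can be read as a maximum charge or as a
minimum size. Taking $\xi=x_0$ in (\ref{family}), and inverting the first
branch of (\ref{bound}), we arrive at
\begin{coro}\label{excess}
All admissible data satisfy $|Q|\leq M+2\kappa C$. If $M\leq\tau_0|Q|$,
they also satisfy
\[
C\geq\frac{|Q|}{2\artanh(M/|Q|)} .
\]
\end{coro}

\section{The conductor models}\label{models}

To show that (\ref{bound}) is optimal we use the ansatz of Brill and
Lindquist \cite{BL}. Let $\cN=\mathbb R^3$, $K=0$ and
\begin{equation}
g=(\chi\psi)^2\delta,\qquad E_i=\partial_i\log(\chi/\psi), \label{BL}
\end{equation}
where $\chi$ and $\psi$ are positive and tend to 1 at infinity. With
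$\Delta_0$ the flat Laplacian, the conformal transformation rules give
\begin{eqnarray}
\Scal-2|E|^2&=&-\frac4{(\chi\psi)^2}
\left(\frac{\Delta_0\chi}\chi+\frac{\Delta_0\psi}\psi\right), \label{BL1}\\
\dv E&=&\frac1{(\chi\psi)^2}
\left(\frac{\Delta_0\chi}\chi-\frac{\Delta_0\psi}\psi\right). \label{BL2}
\end{eqnarray}
The integral in (\ref{cap}) becomes $\int\chi\psi\,|\partial\zeta|^2d^3x$.
If $\chi$ and $\psi$ are harmonic near infinity, with
$\chi=1-\alpha/r+\ldots$ and $\psi=1+\beta/r+\ldots$, then $M=\beta-\alpha$
and $Q=\beta+\alpha$.

Let $\Omega_*\subset\mathbb R^3$ be any smooth compact region with
connected complement. Let $u$ be its Euclidean equilibrium potential: $u=1$
on $\Omega_*$, $u$ is harmonic outside, and $u=c_*/r+\ldots$ at infinity.
For $x>0$ put $\tau=\tanh x$ and
\begin{equation}
z=\tau(1-u),\qquad \chi=\frac{1+z}{1+\tau},\qquad
\psi=\frac{1-z}{1-\tau}. \label{cond}
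\end{equation}
We call (\ref{BL},\ref{cond}) a {\em conductor model}. Since
$\chi\psi=(1-z^2)/(1-\tau^2)$ and $z$ vanishes on $\Omega_*$, the metric is
of class $C^{1,1}$. It is flat inside and electrovacuum outside, and the
surface carries charge but no mass. The mass and charge are
\[
M_*=\frac{2\tau^2c_*}{1-\tau^2},\qquad Q_*=\frac{2\tau c_*}{1-\tau^2}.
\]
By (\ref{BL2}), $\log(\psi/\chi)$ is $g$-harmonic in the exterior. It
equals $2x$ on the surface and tends to 0 at infinity, so the capacity is
$C_*=Q_*/(2x)$. Thus we have
\begin{propos}\label{shape}
Every conductor model, whatever its shape and number of components,
satisfies $M_*=Q_*\tanh(Q_*/2C_*)$. It saturates (\ref{bound}) when
$x\leq x_0$.
\end{propos}

Next we smooth these models. In order to reach the second regime we also
add, far away, a small ball of extremally charged dust of the kind studied
by Bonnor and Wickramasuriya \cite{BW}.

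For small $\epsilon>0$ let $\vartheta$ be a smooth convex function with
$\vartheta(s)=\epsilon/2$ for $s\leq\epsilon/4$ and $\vartheta(s)=s$ for
$s\geq\epsilon$. Let $\varrho$ be the Euclidean distance to a point $y$.
Let $U>0$ be the potential of a smooth, non-negative, radial density of
total mass 1 supported in the ball $B_\epsilon=\{\varrho\leq\epsilon\}$.
Then $\Delta_0U\leq0$ and $U\leq1/\varrho$, with equality in both outside
$B_\epsilon$. For a constant $b\geq0$ put
\[
z=\tau\,\vartheta(1-u),\qquad \chi=\frac{1+z}{1+\tau},\qquad
\psi=\frac{1-z}{1-\tau}+bU .
\]
The body is $\Omega_\epsilon\cup B_\epsilon$, where
$\Omega_\epsilon=\{u\geq1-\epsilon\}$. The boundary of $\Omega_\epsilon$ is
smooth for small $\epsilon$ by Hopf's lemma. The ball is omitted if $b=0$.

These data are smooth, and $\chi$ and $\psi$ are harmonic outside the body.
On $B_\epsilon$ we have $\Delta_0\chi=0$ and $\Delta_0\psi\leq0$. On
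$\Omega_\epsilon$,
\[
\frac{\Delta_0\chi}\chi+\frac{\Delta_0\psi}\psi
=\left(\frac1{1+z}-\frac1{1-z+(1-\tau)bU}\right)\Delta_0z .
\]
Here $\Delta_0z=\tau\vartheta''|\partial u|^2\geq0$ and
$2z\geq\tau\epsilon$. The expression is therefore non-positive if we take
$y$ so far away that $(1-\tau)bU\leq\tau\epsilon$ on $\Omega_\epsilon$. By
(\ref{BL1}), $\Scal\geq2|E|^2$ everywhere, and the data are admissible.
Their mass and charge do not depend on $\epsilon$:
\[
M=M_*+b,\qquad Q=Q_*+b .
\]

To estimate their capacity $C_\epsilon$ we use the test function
$\max\{\zeta_1,\zeta_2\}$. We choose $\zeta_1$ with values in $[0,1]$,
compactly supported, equal to 1 near $\Omega_*$, and with Dirichlet
integral in the conductor model as close to $4\pi C_*$ as we wish. As
$\epsilon\to0$, the weight $\chi\psi$ converges to that of the conductor
model uniformly on the support of $\zeta_1$. We take $\zeta_2$ equal to 1
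for $\varrho\leq\epsilon$, equal to 0 for $\varrho\geq\sqrt\epsilon$, and
linear in $\log\varrho$ in between. With $\ell=\frac12\log(1/\epsilon)$,
\[
\frac1{4\pi}\int\chi\psi\,|\partial\zeta_2|^2d^3x\leq
\frac1{\ell^2}\int_\epsilon^{\sqrt\epsilon}
\left(\frac1{1-\tau}+\frac b\varrho\right)d\varrho
\leq\frac{\sqrt\epsilon}{(1-\tau)\ell^2}+\frac b\ell\longrightarrow0 .
\]
Hence $\limsup C_\epsilon\leq C_*$.

Now let $Q>0$ and $C_*>0$ be given. Take $x=\min\{Q/2C_*,\,x_0\}$, rescale
$\Omega_*$ so that $Q_*=2xC_*$, and put $b=Q-Q_*$. Then
\[
M=Q-2xC_*(1-\tanh x)=Q\,\Psi(Q/2C_*).
\]
Theorem \ref{main} now forces $C_\epsilon\geq C_*$, and we conclude
\begin{teorem}\label{sharp}
For all $Q>0$ and $C_*>0$ there is a sequence of admissible time-symmetric
data on $\mathbb R^3$, with charge $Q$ and mass $Q\,\Psi(Q/2C_*)$, whose
capacities tend to $C_*$. Thus $\Psi$ cannot be replaced in (\ref{bound})
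by a continuous function that is larger at some point.
\end{teorem}

For a ball in spherically symmetric data, all the lines have the same
voltage. Then (\ref{tubes}) and (\ref{line}) give
$M\geq|Q|\tanh(|Q|/2C)$ for every value of $|Q|/C$. On the other hand, the
function
\begin{equation}
j(x)=x(1-\tanh x),\qquad j'=1-k, \label{j}
\end{equation}
decreases strictly from $\kappa$ for $x\geq x_0$, so that $\tanh x>\Psi(x)$
for $x>x_0$. Therefore {\em for $|Q|>2x_0C$ the spherical bound fails for
general bodies}. It costs less mass to load a conductor only up to the
voltage $2x_0$ and to store the remaining charge in a distant body of
negligible capacity.

\section{The case of equality}\label{equality}

In this section $K=0$ and $\partial\cN=\emptyset$. In order to include the
conductor models, we only require $g$ to be $C^{1,1}$, and smooth up to
$\Sigma$ from each side. Conditions (\ref{ec}) read $\Scal\geq0$ on
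$\Omega$ and $\Scal\geq2|E|^2$ on $\cE$. We give a second proof of
(\ref{bound}) for these data, which does not use the lines of force.

Let $\xi=\min\{Q/2C,\,x_0\}$, and let $s$ be the harmonic function on $\cE$
that vanishes on $\Sigma$ and tends to $\xi$ at infinity. Then
$0\leq s<\xi$, $\nabla s=O(r^{-2})$ and $Q[\nabla s]=\xi C$. On $\cE$ put
\[
Y=E-2\nabla s,\qquad X=k(s)\,Y+2\tanh s\;\nabla s ,
\]
and let $X=0$ in $\Omega$. Since $k(0)=0$, the field $X$ is locally
Lipschitz. Its charge is
\begin{equation}
Q[X]=k(\xi)(Q-2\xi C)+2\xi C\tanh\xi=Q\,\Psi(Q/2C). \label{QX}
\end{equation}
Using $\dv Y=0$ and (\ref{k2}), we find on $\cE$
\begin{eqnarray}
|X|^2+2\dv X&=&k^2|Y|^2+(4k\tanh s+2k')\,Y\cdot\nabla s+4|\nabla s|^2
\nonumber\\
&=&|E|^2-(1-k^2)\,|Y|^2 . \label{cal}
\end{eqnarray}

As $\Scal$ is non-negative, bounded and $O(r^{-3})$, the equation
$8\Delta w=\Scal\,w$ has a positive solution tending to 1. It belongs to
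$W^{2,p}_{\rm loc}$ for all finite $p$, and $w-1=O(r^{-\gamma})$,
$\nabla w=O(r^{-1-\gamma})$ for all $\gamma<1$. The metric $w^4g$ is
scalar-flat. By the positive mass theorem for $W^{2,p}$ metrics
\cite{Bartnik}, its mass $\tilde M$ is non-negative, and it vanishes only
for Euclidean space. The conformal change of the mass and the divergence
theorem give
\begin{eqnarray*}
16\pi(M-\tilde M)&=&\int_\cN\left(8|\nabla w|^2+\Scal\,w^2\right)dv,\\
16\pi\,Q[X]&=&\int_\cN\left(8wX\cdot\nabla w+4w^2\dv X\right)dv .
\end{eqnarray*}
The difference of these two identities is, for a general field $X$,
McCormick's formula \cite{McC} for the $X$-ADM mass of Mantegazza and
Oronzio. With our choice of $X$, by (\ref{QX}) and (\ref{cal}), it becomes
\begin{eqnarray}
16\pi\left[M-Q\,\Psi\!\left(\frac Q{2C}\right)\right]&=&16\pi\tilde M
+2\int_\cN|2\nabla w-wX|^2dv+\int_\Omega\Scal\,w^2dv\nonumber\\
&&+\int_\cE\left[\Scal-2|E|^2+2(1-k^2)|Y|^2\right]w^2dv . \label{deficit}
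\end{eqnarray}
Since $0\leq s<x_0$, we have $0\leq k(s)<1$. All the terms on the right are
then non-negative, which proves (\ref{bound}).

Suppose that they all vanish. From $Y=0$ we get $E=2\nabla s$ and
$Q=2\xi C$, so that $Q\leq2x_0C$. From $2\nabla w=wX$ we get
$w=\cosh s/\cosh\xi$, with $s$ extended by zero to $\Omega$. From
$\tilde M=0$ we get $(\cN,w^4g)=(\mathbb R^3,\delta)$. The function
$z=\tanh s$ satisfies
\[
\dv(w^2\nabla z)=\frac{\Delta s}{\cosh^2\xi}=0\quad\mbox{on }\cE ,
\]
so it is harmonic there for the flat metric. It vanishes on $\Omega$ and
tends to $\tau=\tanh\xi$. Hence $z=\tau(1-u)$, with $u$ the Euclidean
equilibrium potential of $\Omega$. Finally, $w^{-2}=(1-z^2)/(1-\tau^2)$ and
$2s=\log[(1+z)/(1-z)]$, so $g$ and $E$ are given by (\ref{BL},\ref{cond}).
Together with Proposition \ref{shape}, this proves
\begin{teorem}\label{rigid}
Inequality (\ref{bound}) holds for the data considered in this section.
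Equality holds if and only if $|Q|\leq2x_0C$ and the data are a conductor
model, up to an isometry and the sign of $E$.
\end{teorem}

\section{Further physical consequences}\label{other}

In this section we obtain (i) the inequality (\ref{FST}) as a special case;
(ii) a version of it for surfaces that are not round; and (iii) an example
showing that (\ref{ec}) cannot be replaced by the DEC alone.

We need two facts about the RN metric. Let $Q>0$ and $m$ be constants such
that $N(\rho)=(1-2m/\rho+Q^2/\rho^2)^{1/2}$ is positive for $\rho>\rho_1>0$.
A direct computation shows that $\sigma=Q/[\rho(1+N)]$ satisfies
$\sigma'=-Q(1-\sigma^2)/(2\rho^2N)$. As $\sigma$ vanishes at infinity,
\begin{equation}
\tanh\left(\frac Q2\int_{\rho_1}^\infty\frac{d\rho}{\rho^2N}\right)
=\frac Q{\rho_1\,[1+N(\rho_1)]} . \label{RN1}
\end{equation}
Besides, the definition of $N$ gives
\begin{equation}
m\rho(1+N)-Q^2=\tfrac12(1-N)\left[\rho^2(1+N)^2-Q^2\right]. \label{RN2}
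\end{equation}

Suppose first that $\cE$ is the region $\rho\geq R$ of the static slice of
RN, with $m=M<Q$. Every line has the finite voltage
$V=Q\int_R^\infty d\rho/(\rho^2N)$. By (\ref{RN1}) we have $Q<R\,[1+N(R)]$,
and Theorem \ref{master} states that $Q^2\leq MR\,[1+N(R)]$. By
(\ref{RN2}) this is equivalent to $N(R)\leq1$, that is, to $Q^2\leq2MR$.
Thus Theorem \ref{master} reduces exactly to (\ref{FST}), and the interior
needs no symmetry. For $M\geq|Q|$ our theorems give no information. In that
case (\ref{FST}) restricts only surfaces inside the inner horizon
$\rho=r_-$, because $2Mr_-=r_-^2+Q^2$.

Let us pass to surfaces of arbitrary shape. Consider admissible data with
$K=0$, which by b) of section \ref{basics} accounts for maximal slices.
Assume that $\partial\cN=\emptyset$, that $\Sigma$ is connected, and that
$\cE$ is diffeomorphic to the complement of a bounded domain in
$\mathbb R^3$. Define
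\[
R=\left(\frac{|\Sigma|}{4\pi}\right)^{1/2},\qquad
h=\left(\frac1{16\pi}\int_\Sigma H^2dA\right)^{1/2},
\]
so that the Hawking mass of $\Sigma$ is $m_H=R(1-h^2)/2$. We estimate $C$
by the method of Bray and Miao \cite{BM}, keeping the contribution of the
charge as Jang \cite{Jang} did for black holes.

We use the following properties of the weak inverse mean curvature flow,
due to Huisken and Ilmanen \cite{HI}; see also section 3 of \cite{BM}.
There is a proper, locally Lipschitz function $\phi\geq0$ on $\cE$ that
vanishes on $\Sigma$. The surface $\Sigma'=\partial\{\phi>0\}$ has values
$R_1\leq R$ and $h_1\leq h$. For $t>0$ the surface
$\Sigma_t=\partial\{\phi\geq t\}$ is connected, encloses $\Sigma$ and has
area radius $\rho=R_1e^{t/2}$, and for almost every $t$ its mean curvature
is $|\nabla\phi|$. Finally, $\lim_{t\to\infty}m_H(\Sigma_t)\leq M$ and
\[
m_H(\Sigma_t)\geq m_H(\Sigma')+\frac1{(16\pi)^{3/2}}
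\int_0^t|\Sigma_{t'}|^{1/2}\int_{\Sigma_{t'}}\Scal\,dA\,dt' .
\]

The flux of $E$ through $\Sigma_t$ is $4\pi Q$, so the Cauchy-Schwarz
inequality gives $\int_{\Sigma_t}\Scal\,dA\geq8\pi Q^2/\rho^2$. Hence
\[
m_H(\Sigma_t)\geq m-\frac{Q^2}{2\rho},\qquad
m\equiv m_H(\Sigma')+\frac{Q^2}{2R_1} .
\]
In particular $m\leq M$. With this value of $m$ we have $N(R_1)=h_1$ and
$0\leq\int_{\Sigma_t}H^2dA\leq16\pi N^2$, and so
$\int_{\Sigma_t}H\,dA\leq8\pi\rho N$. For a test function
$\zeta=\zeta(\rho)$, with $\rho=R_1e^{\phi/2}$ and $\zeta(R_1)=1$, the
coarea formula yields
\[
C\leq\frac1{4\pi}\int_0^\infty\left(\frac{d\zeta}{dt}\right)^2
\int_{\Sigma_t}H\,dA\,dt
\leq\int_{R_1}^\infty\left(\frac{d\zeta}{d\rho}\right)^2\rho^2N\,d\rho .
\]
Minimizing over $\zeta$ we obtain
$1/C\geq\int_{R_1}^\infty d\rho/(\rho^2N)$. This integral is therefore
finite. A zero of $N^2$ in $(R_1,\infty)$ would be double and would make it
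diverge, so $N>0$ there. Now (\ref{RN1}) gives
\begin{equation}
1>\tanh\frac Q{2C}\geq\frac Q{R_1(1+h_1)}\geq\frac Q{R(1+h)} . \label{cBM}
\end{equation}

Put $x=Q/2C$. If $M\leq\tau_0Q$, Theorem \ref{main} implies $x\leq x_0$ and
$M\geq Q\tanh x$, so that $Q^2\leq MR(1+h)$ by (\ref{cBM}). If $h\leq1$,
the same conclusion follows from $M\geq m$ and from (\ref{RN2}) at
$\rho=R_1$.

In the remaining cases we use that $\tanh x\leq\frac65\Psi(x)$. For
$x\geq x_0$ this amounts to $x+5j(x)\geq6\kappa$, where $j$ is the
decreasing function (\ref{j}). Since $6\kappa<1.7$, it is enough to
consider the intervals $[x_0,1]$, $[1,1.4]$ and $[1.4,1.7]$. On these it
follows from $j(1)>0.23$, $j(1.4)>0.16$ and $j(1.7)>0.10$, respectively. We
have thus proved
\begin{teorem}\label{area}
Consider admissible data with $K=0$ and $\partial\cN=\emptyset$, such that
$\Sigma$ is connected and $\cE$ is diffeomorphic to the complement of a
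bounded domain in $\mathbb R^3$. Then $|Q|<R(1+h)$. If $M\leq\tau_0|Q|$ or
$h\leq1$, then
\begin{equation}
Q^2\leq MR\left(1+\sqrt{\frac1{16\pi}\int_\Sigma H^2dA}\,\right).
\label{quasi}
\end{equation}
In all cases (\ref{quasi}) holds with the right-hand side multiplied by
$6/5$.
\end{teorem}
The round conductor models have $h=1$ and saturate (\ref{quasi}). The case
$h\leq1$ is essentially the argument of \cite{Jang,Dain}. The new case is
$h>1$, where the Hawking mass is negative, as it is for every closed
surface in Euclidean space other than a round sphere. Notice also that the
capacity does not decrease when the body is enlarged. By (\ref{cBM}), the
first branch of (\ref{bound}) is then at least as strong as the bound
$M\geq Q^2/(2R)$ obtained from any enclosing surface of the above type with
non-negative Hawking mass.

Finally, let us examine the energy condition. Take a smooth spherical model
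from section \ref{models} with $b=0$. Its exterior is the slice $t=0$ of a
RN space-time with $M<Q$. Inside a spherical shell $A$ contained in the
exterior we corrugate the slice, replacing it by
\[
t=\frac1n\,a(\rho,\theta)\,\frac{\rho\sin\theta}{N}\,\omega(n\varphi),
\qquad n\in\mathbb N .
\]
Here $\theta,\varphi$ are the polar angles, $a$ is smooth with values in
$[0,1]$ and compact support in $A$ minus the axis, and $\omega$ is smooth
and $2\pi$-periodic with $\max|\omega'|<1$. The induced metric is
\[
g-N^2dt^2=g-a^2\,\omega'(n\varphi)^2\rho^2\sin^2\theta\,d\varphi^2+O(1/n),
\]
which is Riemannian for large $n$. Let $\zeta(\rho)$ be a test function
that varies only in $A$. As $n\to\infty$, its Dirichlet integral tends to
\[
\int_A|\nabla\zeta|^2\left\langle\sqrt{1-a^2\omega'^2}\,\right\rangle dv ,
\]
where the brackets denote the average over a period of $\omega$. This is as
small as we wish if $a$ and $|\omega'|$ are close to 1 outside sets of
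small measure. So $C$ can be made arbitrarily small while $M$ and $Q$ stay
fixed, and the conclusion of Corollary \ref{excess} fails. The matter obeys
the DEC on all these slices, but they are not maximal and their normal
observers measure $E\times B\neq0$. A bound in terms of the capacity of the
slice therefore requires a condition such as (\ref{ec}).

\section{Conclusions}

We have extended the limit of Fayos, Senovilla and Torres on the charge of
a body with $M<|Q|$ to bodies without symmetry, which may be in motion and
accompanied by black holes. The basic statement is Theorem \ref{master}:
each element $dq$ of electric flux that reaches infinity through a voltage
$V$ contributes at least $\tanh(V/2)\,dq$ to the mass. For a static RN
exterior this is $Q^2\leq2MR$.

In general it leads to Theorem \ref{main}, which by Theorem \ref{sharp}
gives the exact infimum of the mass for every charge and capacity. In
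particular, the charge can exceed the mass by at most
$2\kappa C\simeq0.557\,C$. Up to $M/|Q|=\tau_0\simeq0.564$ the situation is
the same as in Classical Electrodynamics, since conductors of all shapes
are optimal, and by Theorem \ref{rigid} they are the only optimal
time-symmetric data without boundary. Beyond that value the spherical
bodies cease to be optimal.

Two questions are left open. We have not classified the cases of equality
when $K\neq0$ or when black holes are present, and we do not know whether
the factor $6/5$ in Theorem \ref{area} can be replaced by 1.

\end{document}
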